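\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newcommand{\om}{\Omega}
\newcommand{\pa}{\partial}
\newcommand{\va}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\allowdisplaybreaks

\begin{document}

\title{\textbf{Optimal boundary regularity and long-time dynamics for fast diffusion equations with infinite boundary values}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study $u_t=\Delta(u^m/m)$ with infinite boundary values in bounded smooth domains. Optimal regularity and fine asymptotics were known for $m<-1$. For $-1<m<1$ and bounded initial data, we prove that the relative error with respect to the separable solution is $C^\sigma$ up to the boundary, with the optimal exponent $\sigma=(m+\sqrt{2-m^2})/(1-m)$. We also find its boundary behavior at $m=-1$. For every $m<1$ we determine its leading term as $t\to\infty$, which is of order $1/t$ if and only if $m<-1/3$. Unbounded data produce a continuum of explicit rates. The results apply to instantaneously complete Ricci and Yamabe flows.

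\medskip
\noindent{\it Keywords}: very fast diffusion, optimal regularity, long-time asymptotics.

\noindent{\it MSC (2010)}: Primary 35B65, 35B40; Secondary 35K65, 53C44.
\end{abstract}

\section{Introduction}

Let $\om\subset\R^n$, $n\ge1$, be a bounded smooth domain, let $d(x)=\operatorname{dist}(x,\pa\om)$, and let $m<1$. This paper concerns the problem
\begin{equation}\label{eq:main}
\begin{cases}
u_t=\Delta\Phi(u) & \text{in }\om\times(0,\infty),\\
u=+\infty & \text{on }\pa\om\times(0,\infty),\\
u(\cdot,0)=u_0 & \text{in }\om,
\end{cases}
\end{equation}
where $\Phi(u)=u^m/m$ if $m\ne0$, $\Phi(u)=\log u$ if $m=0$, and $0\le u_0\in L^\infty_{\rm loc}(\om)$. A solution is a positive smooth function that is locally bounded in $\om\times[0,\infty)$, tends to $u_0$ in $L^1_{\rm loc}$ as $t\to0$, and tends to $+\infty$ at $\pa\om$ locally uniformly in $t>0$. There is exactly one solution; see Lemma \ref{lem:exist}.

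For $m<0$, \eqref{eq:main} is the very fast diffusion problem of Daskalopoulos--del Pino \cite{DdP}. In this case $v=u^m$ solves $v_t=v^\alpha\Delta v$, $\alpha=1-1/m$, with zero Dirichlet data. For $0<m<1$, see Chasseigne--V\'azquez \cite{CV} and Bonforte--V\'azquez \cite{BV}. When $n\ge2$ and $m=\frac{n-2}{n+2}$, the metric $u^{4/(n+2)}|dx|^2$ is, up to a constant factor in time, an instantaneously complete Yamabe flow, and a Ricci flow if $n=2$. Such flows were studied by Giesen--Topping \cite{GT}, Topping \cite{T} and Schulz \cite{S}.

The solution with $u_0=0$ is the separable solution, or friendly giant,
\begin{equation}\label{eq:F}
U(x,t)=t^{\frac1{1-m}}F(x),\qquad \Delta\Phi(F)=\frac{F}{1-m}\ \text{ in }\om,\qquad F=+\infty\ \text{ on }\pa\om .
\end{equation}
The basic questions are how regular $u/U$ is at the boundary and how it approaches $1$. For zero boundary values, the corresponding questions were studied by Jin--Xiong \cite{JX} and Jin--Ros-Oton--Xiong \cite{JRX}. For \eqref{eq:main}, Jin--Tu--Xiong--Zheng \cite{JTXZ1} developed a Schauder theory for the linearized equation when $\alpha\in(1,2)$, that is, $m<-1$. In \cite{JTXZ2} they proved in this range that, if $u_0^m$ is continuous and comparable to $d$, then $u^m(\cdot,t)\in C^{1,1+1/m}(\ol\om)$ with optimal exponent, and the relative error is a constant multiple of $1/t$ up to higher-order terms in $C^{1+1/m}(\ol\om)$.

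We treat the remaining range $-1\le m<1$, where both answers change. We write $f\asymp g$ if $f/g$ lies between two positive constants, and $C^\sigma=C^{k,\sigma-k}$ with $k=\lceil\sigma\rceil-1$.

\begin{thm}\label{thm:reg}
Let $u$ be the solution of \eqref{eq:main} with $u_0\in L^\infty(\om)$.
\begin{enumerate}
\item[(i)] Let $-1<m<1$ and
\[
\sigma=\frac{m+\sqrt{2-m^2}}{1-m}.
\]
Then, for every integer $j\ge0$ and with norms locally bounded in $t>0$,
\[
\pa_t^j(u/U)(\cdot,t)\in C^{\sigma}(\ol\om),\qquad \pa_t^j\big(u^{\frac{m-1}2}\big)(\cdot,t)\in C^{1+\sigma}(\ol\om).
\]
\item[(ii)] Let $-1<m<1$ and $\inf u_0>0$. Then $u/U-1\asymp d^\sigma$ at each time $t>0$. If $\sigma$ is not an integer, neither $u/U$ nor $u^{(m-1)/2}$ lies in a better H\"older class at any $t>0$. If also $u_0\in C(\ol\om)$, then, with $c_m>0$ depending only on $m$,
\begin{equation}\label{eq:trace}
\lim_{x\to x_0}\frac{u(x,t)/U(x,t)-1}{d(x)^\sigma}=c_m\left(\frac{u_0(x_0)^{1-m}}{t}\right)^{\sigma/2}\quad\text{for all }x_0\in\pa\om,\ t>0.
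\end{equation}
\item[(iii)] Let $m=-1$ and $\inf u_0>0$. Then, for every $t>0$,
\[
\frac uU-1=\Big(\frac14+o(1)\Big)\frac{\log|\log d|}{|\log d|}\quad\text{as }d\to0 .
\]
\end{enumerate}
\end{thm}

By \eqref{eq:trace}, the boundary values of $u_0$ can be read off from the solution at any later time, and they are never smoothed.

The long-time behavior is governed by the operator
\[
\cL f=F^{-1-m}\operatorname{div}(F^{2m}\nabla f)\quad\text{in }L^2(\mu),\qquad d\mu=F^{1+m}dx,
\]
taken with its Friedrichs extension. Let $\lambda\ge0$ be the bottom of the spectrum of $-\cL$. Set $\nu=0$ if $\lambda$ is an eigenvalue, $\nu=3/2$ if $-\cL-\lambda$ has a positive Green function, and $\nu=1/2$ otherwise.

\begin{thm}\label{thm:long}
Let $m<1$ and $u_0\not\equiv0$. Assume that $u_0\in L^\infty(\om)$, or, when $m<-1/3$, only that $\int_\om u_0^{1-m}F^{2m}\,dx<\infty$. Then there is a positive solution $\Psi$ of $-\cL\Psi=\lambda\Psi$ such that
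\begin{equation}\label{eq:long}
t^{1+\lambda}(\log t)^{\nu}\Big(\frac uU-1\Big)\to\Psi\quad\text{in }C^\infty_{\rm loc}(\om)\text{ as }t\to\infty.
\end{equation}
Moreover, the following hold.
\begin{enumerate}
\item[(i)] If $m<-1/3$, then $\lambda=\nu=0$ and $\Psi$ is constant.
\item[(ii)] If $m=-1/3$, then $\lambda=0$, $\nu=1/2$ and $\Psi$ is constant.
\item[(iii)] If $-1/3<m<1$, then $0<\lambda\le\lambda_0:=\frac{(1+3m)^2}{8(1-m^2)}$, and $\nu=0$ if and only if $\lambda<\lambda_0$. If $\pa\om$ has positive mean curvature, then $\lambda=\lambda_0$ and $\nu=3/2$.
\item[(iv)] Let $-1<m<1$, $u_0\asymp1$ and $\sigma/2<1+\lambda$. The last condition holds if $m\le1/5$ or if $\pa\om$ has positive mean curvature. Then $\|u/U-1\|_{C^\sigma(\ol\om)}\asymp t^{-\sigma/2}$ for $t\ge1$.
\end{enumerate}
\end{thm}

\begin{rem}
Let $n=2$ and $m=0$. Then $g(t)=u|dx|^2$ is the Ricci flow of \cite{GT,T}, the metric $g_H=\frac12F|dx|^2$ is the complete hyperbolic metric, and $\cL=\frac12\Delta_{g_H}$. Giesen--Topping proved that $g(t)/2t\to g_H$. For positive $u_0\in C(\ol\om)$, the theorems show that the error vanishes at $\pa\om$ exactly like $d^{\sqrt2}$. If $\om$ is simply connected, it decays in the interior exactly like $t^{-9/8}(\log t)^{-3/2}$. For the Yamabe flow, $\sigma=(n-2+\sqrt{n^2+12n+4})/4$.
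\end{rem}

Next we allow the data to behave like any power of $d$. For $-1<m<1$, put
\[
N=\frac{2(1+m)}{1-m},\qquad \Lambda(s)=\frac{s(N-1-s)}N,\qquad s_0=\frac{N-1}2 .
\]
Then $\max\Lambda=\Lambda(s_0)=\lambda_0$. We show in Section \ref{sec:linear} that $\lambda\le\lambda_0$ in this whole range, so $\Lambda(s)=\lambda$ has real roots $s_-\le s_0\le s_+$.

\begin{thm}\label{thm:power}
Let $-1<m<1$ and $u_0\asymp d^{-a}$ with $a\in\R$. Let $\beta=2-(1-m)a$, let $\kappa$ be the positive root of $\kappa=1+\Lambda(\beta\kappa)$, and let $\xi=d^\beta/t$.
\begin{enumerate}
\item[(i)] For every $T>0$, we have in $\om\times(0,T]$
\begin{equation}\label{eq:two}
(u/U)^{1-m}-1\asymp\begin{cases}\xi^\kappa&\text{where }\xi\le1,\\ \xi&\text{where }\xi\ge1.\end{cases}
\end{equation}
\item[(ii)] If $\beta\kappa<s_-$, then \eqref{eq:two} holds in $\om\times(0,\infty)$. In particular, the interior rate of convergence is exactly $t^{-\kappa}$.
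\item[(iii)] If $\beta\kappa>s_-$, then \eqref{eq:long} holds.
\end{enumerate}
\end{thm}

For the class of data in \cite{JTXZ2}, this gives another threshold.

\begin{cor}\label{cor:d}
Let $m<0$, $u_0^m\asymp d$ and $m_*=-(1+\sqrt{17})/8$. If $m<m_*$, then $t(u/U-1)$ converges locally uniformly to a positive constant. If $m_*<m<0$, then $u/U-1\asymp t^{-\kappa}$ on compact subsets of $\om$ for $t\ge1$, where
\[
\kappa=\frac{|m|}{2(1-m)}\left(\sqrt{\frac{9-7m}{1+m}}-1\right)<1 .
\]
\end{cor}

\begin{rem}
We do not determine the long-time rate in the borderline case $\beta\kappa=s_-$, which includes $m=m_*$ in Corollary \ref{cor:d}. For $m<-1$, \eqref{eq:long} allows more general data than \cite{JTXZ2}, but its topology is weaker.
\end{rem}

For $m>-1$, the diffusion coefficient $U^{m-1}$ is comparable to $d^2/t$. The boundary is then at infinite intrinsic distance and has no smoothing effect, so the approach of \cite{JTXZ1,JTXZ2} is not available. The exponent $\sigma$ is created in the initial layer $d\sim\sqrt t$, which we control with barriers made from a traveling wave in the variables $\log d$ and $\log t$. For large times, the key point is Lemma \ref{lem:sandwich}. It places the relative error between two solutions of the linear equation $\pa_\tau=\cL$ whose time variables agree asymptotically. It then remains to prove a local limit theorem for $\cL$.

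Related phenomena occur in the Cauchy problem near extinction. Bonforte--Grillo--V\'azquez \cite{BGV} found slow asymptotics at an exponent where the spectral gap closes, and Fila--V\'azquez--Winkler--Yanagida \cite{FVWY} found a continuum of rates depending on the tail of the data. The alternative in Theorem \ref{thm:long}(iii) parallels the one of Marcus--Mizel--Pinchover \cite{MMP} for the Hardy constant. Our comparison principle follows Herrero--Pierre \cite{HP} and Topping \cite{T}, and the monotonicity in time is that of B\'enilan--Crandall \cite{BC}.

Section \ref{sec:prelim} collects notation, estimates for $F$ and the comparison principle. Theorem \ref{thm:reg} is proved in Section \ref{sec:boundary}. Section \ref{sec:linear} is devoted to the linearized equation, and Section \ref{sec:long} to the long-time results.

\section{Notations and preliminary estimates}\label{sec:prelim}

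\subsection{The separable profile}

For every $m<1$, problem \eqref{eq:F} has a unique positive solution, and near $\pa\om$
\begin{equation}\label{eq:Fknown}
F^m\asymp d\ \ (m<-1),\qquad F^{m}\asymp d\,|\log d|^{1/2}\ \ (m=-1),\qquad F^{1-m}\asymp d^{-2}\ \ (|m|<1).
\end{equation}
See \cite{CRT} for $m<0$, \cite{LM} for $m=0$ and \cite{BM} for $m>0$. For $|m|<1$, define $r$ by $F^{1-m}=N/r^2$. Then \eqref{eq:F} becomes
\[
\cQ[r]:=r\Delta r-\tfrac N2\big(|\nabla r|^2-1\big)=0 .
\]
For $N=n$ this is the Loewner--Nirenberg equation, and the next lemma is the usual expansion; compare \cite{M}.

\begin{lem}\label{lem:r}
There is $\rho\in C^\infty(\ol\om)$, positive in $\om$, with $\rho=d+O(d^2)$, such that
\[
|D^k(r-\rho)|\le C_{j,k}\,d^{1+j-k}\quad\text{for all integers }k\ge0\text{ and real }0<j<N.
\]
If $N>1$, then $\rho=d+\frac{\Delta d}{2(N-1)}d^2+O(d^3)$.
\end{lem}

\begin{proof}
By \eqref{eq:Fknown} and rescaled interior estimates, $|D^kr|\le Cd^{1-k}$. If $r\le\ell\tilde r$ for a constant $\ell>0$, with equality at an interior point, then at that point
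\begin{equation}\label{eq:touch}
0=\cQ[r]\le\cQ[\ell\tilde r]=\ell^2\cQ[\tilde r]-\tfrac N2(\ell^2-1).
\end{equation}
The reverse inequality holds for touching from below. Blowing up along a sequence realizing $\ell=\limsup_{d\to0}r/d$, we get a solution in a half-space that is touched from above by $\ell x_n$. Thus $\ell\le1$. The lower limit is treated in the same way, so $r/d\to1$.

We have $\cQ[d]=d\Delta d$. Adding $c(x)d^{1+i}$ to $\rho=d+O(d^2)$, with $c$ smooth and $i\ge1$ an integer, changes $\cQ[\rho]$ by $c(1+i)(i-N)d^i+O(d^{i+1})$. Doing this successively for $i<N$ gives $\rho$ with $\cQ[\rho]=O(d^{\lceil N\rceil})$ and the stated second term.

Let $X=\eta(\rho/\delta)^j$ and $\rho_\pm=\rho(1\pm X)$. In $\{\rho<\delta\}$,
\[
\cQ[\rho_\pm]=\pm(1+j)(j-N)X+O(X\rho+X^2+\rho^N).
\]
Take $\eta$ small and then $\delta$ small. Then $\cQ[\rho_+]<0<\cQ[\rho_-]$, and $\rho_-\le r\le\rho_+$ on $\{\rho=\delta\}$. Since $r/\rho_\pm\to1$ at $\pa\om$, \eqref{eq:touch} gives $\rho_-\le r\le\rho_+$ in $\{\rho<\delta\}$. The bounds for $k\ge1$ follow from rescaled interior estimates for the linear equation satisfied by $r-\rho$.
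\end{proof}

Put $\va=\frac12\min\{N,1\}$ and $\Gamma(f)=F^{m-1}|\nabla f|^2$. Then $|\nabla r|^2-1$ and $r\Delta r$ are $O(r^\va)$ in $\om$, and
\[
N\cL=r^2\Delta+(2-N)r\nabla r\cdot\nabla,\qquad N\Gamma(f)=r^2|\nabla f|^2,\qquad d\mu=N^{N/2}r^{-N}dx.
\]
Hence, for $\chi\in C^2(\ol\om)$ and uniformly for bounded $s$,
\begin{equation}\label{eq:power}
\cL(\chi r^s)=\big(-\Lambda(s)\chi+O(r^\va)\big)r^s .
\end{equation}
A \emph{collar} is a set $\{r<\delta\}$ with $\delta$ small.

\subsection{The equation for the relative error}

For any $m<1$ we use the notation
\[
\tau=\log t,\quad \gamma=\frac m{1-m},\quad w=(1-m)\log\frac uU,\quad \psi=\frac uU-1,\quad h=t(e^w-1).
\]
Thus $h=(u/F)^{1-m}-t$ has initial value $h_0=(u_0/F)^{1-m}$. A direct computation shows that $u_t-\Delta\Phi(u)$ is a positive multiple of
\begin{equation}\label{eq:P}
\cP w:=e^w(1+w_\tau)-1-\cL w-\gamma\Gamma(w).
\end{equation}
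Suppose that $\cP w=0$ and $0\le w\le M$ in $D=B_{d(x)/2}(x)\times[t/2,t]$. After rescaling, $u$ lies between two positive constants in $D$, so its derivatives are bounded in smaller cylinders. We may then read \eqref{eq:P} as a linear homogeneous equation for $w$ with smooth coefficients. This gives
\begin{equation}\label{eq:der}
d(x)^k|\pa_\tau^jD^kw(x,t)|\le C\sup_Dw ,
\end{equation}
and the same bound for $\psi$. The constant is independent of $t$ and locally uniform in $x$. It is independent of $x$ if $|m|<1$.

\subsection{Comparison, existence and uniqueness}

\begin{lem}\label{lem:comp}
Let $u_1$ be a positive smooth subsolution and $u_2\ge U$ a smooth supersolution of $u_t=\Delta\Phi(u)$ in $\om\times(0,T)$. If $(u_1-u_2)_+\to0$ in $L^1_{\rm loc}(\om)$ as $t\to0$, then $u_1\le u_2$.
\end{lem}

\begin{proof}
Let $f=(u_1-u_2)_+$ and $E=(\Phi(u_1)-\Phi(u_2))_+$. By Kato's inequality, $f_t\le\Delta E$. If $m<0$, then $E\le U^m/|m|$. So $\int_0^tE$ is a nonnegative subharmonic function that tends to zero at $\pa\om$, and $E=0$.

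Let $m\ge0$. By concavity, $E\le\Phi(U+f)-\Phi(U)\le C_\vartheta U^{m-\vartheta}f^\vartheta$ for $m<\vartheta\le1$, with $C_1=1$. Fix $k\in(\frac N2,\frac N2+1)$. Then $k(k-1)/N<(N+2)/4=1/(1-m)$, so $F^{m-1}\Delta r^k\le c_0r^k$ in a collar for some $0<c_0<1/(1-m)$. A smooth concave truncation of $r^k$ gives $\chi\asymp r^k$ with
\[
F^{m-1}\Delta\chi\le c_0\chi\quad\text{in }\om,\qquad \int_\om F\chi\,dx<\infty .
\]
Fix $\vartheta\in(m,1)$ and $q=2/(1-\vartheta)$. Let $\chi_j=\chi\eta(jr)^q$, where $\eta$ is a smooth cutoff vanishing on $[0,1]$ and equal to $1$ on $[2,\infty)$. Then $|\Delta\chi_j|\le CF^{1-m}\chi\,\eta(jr)^{q\vartheta}$. By H\"older's inequality, $I_j=\int f\chi_j\,dx$ satisfies
\[
I_j'\le Ct^{\frac{m-\vartheta}{1-m}}I_j^\vartheta\Big(\int F\chi\,dx\Big)^{1-\vartheta},\qquad I_j(0)=0 .
\]
Hence $I=\int f\chi\,dx\le Ct^{1/(1-m)}$. Now $E|\Delta\chi_j|\le Cf\chi/t$, so we can let $j\to\infty$ and obtain $I'\le\int E\Delta\chi\,dx\le c_0I/t$. Thus $t^{-c_0}I$ is nonincreasing and tends to $0$ as $t\to0$. Therefore $I=0$.
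\end{proof}

\begin{lem}\label{lem:exist}
Problem \eqref{eq:main} has a unique solution. It satisfies $w\ge0$ and $w_\tau\le0$, and $w\to0$ locally uniformly as $t\to\infty$. If $u_0\not\equiv0$, then $w>0$. If $h_0\le M$, then $h\le M$.
\end{lem}

\begin{proof}
Let $F_\delta$ be the profile \eqref{eq:F} of the $\delta$-neighborhood of $\om$. As $\delta\downarrow0$, $F_\delta$ increases to a solution of the equation in \eqref{eq:F}. The limit blows up on $\pa\om$, by the exterior ball condition and comparison with the profile of a fixed annulus. So it equals $F$. The classical comparison principle gives $u\ge(t-\delta)^{1/(1-m)}F_\delta$ for every solution $u$ and $t>\delta$. Hence $u\ge U$, and uniqueness follows from Lemma \ref{lem:comp}.

For existence, solve the equation in smooth domains $\om_j\uparrow\om$ with lateral data $U+1/j$. Use smooth compatible initial data, at least $1/j$ and locally uniformly bounded, that tend to $u_0$ in $L^1_{\rm loc}$. The solutions satisfy $U\le u_j\le(t+C_B)^{1/(1-m)}F_B$ in each ball $B\Subset\om$, where $F_B$ is the profile of $B$. So a subsequence converges smoothly to some $u\ge U$. For smooth $g>0$ we have
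\[
\pa_t|u_j-g|\le\Delta|\Phi(u_j)-\Phi(g)|+|\Delta\Phi(g)|.
\]
Locally $|\Phi(u_j)|\le C(1+|\Phi(U)|)$, which is integrable at $t=0$. Taking $g$ close to $u_0$ in $L^1_{\rm loc}$ shows that $u$ attains the initial data.

For $k>1$, the solution $k^{1/(1-m)}u(x,t/k)$ has larger initial data than $u$. Hence $w_\tau\le0$. The decreasing limit of $t^{-1/(1-m)}u$ solves \eqref{eq:F}, so $w\to0$. Positivity follows from the strong maximum principle, and the last claim from comparison with $U(\cdot,t+M)$.
\end{proof}

\section{Boundary regularity}\label{sec:boundary}

\subsection{Traveling waves and barriers}

Let $|m|<1$, $\beta\in\R$, and let $\kappa$ be the positive root of $\kappa=1+\Lambda(\beta\kappa)$.

\begin{lem}\label{lem:wave}
There is a smooth function $W$ on $\R$, with $W'>0$, such that
\begin{equation}\label{eq:wave}
\frac{\beta^2}N\big(W''+\gamma W'^2\big)-\frac{(N-1)\beta}NW'=e^W(1-W')-1 .
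\end{equation}
It satisfies $W(z)=z+o(1)$ as $z\to+\infty$, $W(z)=Ae^{\kappa z}+O(e^{2\kappa z})$ as $z\to-\infty$ for some $A>0$, and
\begin{equation}\label{eq:waveb}
|W''-\kappa W'|+W'^2\le CW'\min\{1,e^{\kappa z}\}.
\end{equation}
\end{lem}

\begin{proof}
If $\beta=0$, take $W=\log(1+e^z)$. Otherwise the origin is a saddle of \eqref{eq:wave} with unstable eigenvalue $\kappa$. On the unstable manifold, $q=W'$ is a smooth function of $W$ with $q=\kappa W+O(W^2)$. This gives the claims near $z=-\infty$. For $W>0$,
\[
\frac{\beta^2}N\frac{dq}{dW}=\frac{e^W-1}q-e^W+\frac{(N-1)\beta}N-\frac{\beta^2\gamma}Nq .
\]
Hence $q$ stays positive. Since $\gamma>-1/2$, we have $dq/dW\le C+q/2$ where $q\ge1$. So $q$ exists for all $W>0$, and $q\le Ce^{W/2}$. For large $W$ it follows that $dq/dW\le-ce^W$ where $q\ge2$, and $dq/dW\ge ce^W$ where $q\le1/2$. Thus eventually $1/2\le q\le2$. Then $p=e^W(q-1)$ satisfies
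\[
\frac{dp}{dW}=p+\frac{N}{\beta^2}e^W\Big(-\frac pq+O(1)\Big),
\]
so $p$ is bounded. Therefore $q=1+O(e^{-W})$ and $dq/dW=O(1)$. A translation in $z$ completes the proof.
\end{proof}

For $Z=\zeta(x)-\tau+\omega(\tau)$, equations \eqref{eq:P} and \eqref{eq:wave} give
\begin{equation}\label{eq:PW}
\cP[W(Z)]=e^WW'\omega'-W'\Big(\cL\zeta+\frac{(N-1)\beta}N\Big)-\big(W''+\gamma W'^2\big)\Big(\Gamma(\zeta)-\frac{\beta^2}N\Big).
\end{equation}

\begin{prop}\label{prop:barrier}
Let $\chi\in C^\infty(\ol\om)$ be positive. There are $K,\vartheta>0$ such that the functions
\[
w_\pm=W\big(\log(\chi r^\beta/t)\pm Kt^\vartheta\big)
\]
have the following property. If $h_0\le\chi r^\beta$, then $w\le w_+$ in $\om\times(0,\infty)$. If $h_0\ge\chi r^\beta$, then $w\ge w_-$ there.
\end{prop}

\begin{proof}
For $\zeta=\log(\chi r^\beta)$, both brackets involving $\zeta$ in \eqref{eq:PW} are $O(r^\va)$. Choose $\vartheta\in(0,1]$ with $\vartheta\beta\le\va$. Since $e^{-W}\le C\min\{1,e^{-\vartheta Z}\}$, we obtain
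\[
\cP[W(Z)]=e^WW'(\omega'+E),\qquad |E|\le Cr^\va e^{-W}\le C_0\min\{1,t^\vartheta e^{-\vartheta\omega}\}.
\]
Take $\omega=\pm Kt^\vartheta$ with $K\vartheta=C_0e^{C_0}$. Considering separately the cases $K\vartheta t^\vartheta\ge C_0$ and $K\vartheta t^\vartheta<C_0$, we see that $|\omega'|\ge|E|$. Hence $\cP w_+\ge0\ge\cP w_-$. Moreover $w_\pm>0$, and $te^{w_\pm}\to\chi r^\beta$ locally uniformly as $t\to0$. So Lemma \ref{lem:comp} applies.
\end{proof}

If $u_0\asymp d^{-a}$, then $h_0\asymp r^\beta$. Thus Proposition \ref{prop:barrier} with constant $\chi$ proves Theorem \ref{thm:power}(i).

\subsection{The range $-1<m<1$}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:reg}(i) and (ii)}]
Take $\beta=2$. Then $2\kappa$ is the positive root of $2s^2+(2-N)s-2N$, which is $\sigma$. Evaluating this polynomial at $N/2$ and at $N$ gives
\begin{equation}\label{eq:sigma}
N/2<\sigma<N .
\end{equation}

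\textbf{Step 1.} Let $t$ range over a compact subset of $(0,\infty)$. Since $h_0=u_0^{1-m}r^2/N$, Proposition \ref{prop:barrier} gives $w\le Cr^\sigma$, and also $w\ge cr^\sigma$ if $\inf u_0>0$. By \eqref{eq:der},
\begin{equation}\label{eq:wder}
|\pa_t^jD^kw|+|\pa_t^jD^k\psi|\le Cd^{\sigma-k}\quad\text{for all }j,k\ge0 .
\end{equation}
These bounds imply $\pa_t^j\psi\in C^\sigma(\ol\om)$. Next,
\[
\sqrt{Nt}\,u^{\frac{m-1}2}-\rho=(r-\rho)+r(e^{-w/2}-1).
\]
Use Lemma \ref{lem:r} with an exponent in $(\sigma,N)$. It shows that the $k$-th spatial derivatives of the right-hand side, and their time derivatives, are $O(d^{1+\sigma-k})$. This proves (i).

If $\inf u_0>0$, then $\psi\asymp d^\sigma$, and the right-hand side above is comparable to $-d^{1+\sigma}$ near $\pa\om$. For noninteger $\sigma$, Taylor's formula along a normal excludes any better H\"older class.

\textbf{Step 2.} Let $u_0\in C(\ol\om)$ be positive, and let $\chi\ge u_0^{1-m}/N$ be smooth. Fix $0<t_0<T$, and put
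\[
\tilde\chi=\chi e^{Kt_0^\vartheta},\qquad f=w-A(\tilde\chi r^2/t)^{\kappa},\qquad \sigma'=\sigma+\min\{\sigma,\va\}.
\]
Proposition \ref{prop:barrier} gives $f(\cdot,t_0)\le Cr^{\sigma'}$. By \eqref{eq:P} and \eqref{eq:wder}, $w_\tau-\cL w+w=O(r^{2\sigma})$ for $t_0\le t\le T$. By \eqref{eq:power} and $\kappa=1+\Lambda(\sigma)$, it follows that
\[
f_\tau-\cL f+f=O(r^{\sigma'}).
\]
For large $M$, the function $M(t/t_0)^Mr^{\sigma'}$ is a supersolution of this equation. Both functions vanish on $\pa\om$, so $f\le Cr^{\sigma'}$ for $t_0\le t\le T$. Hence
\[
\limsup_{x\to x_0}\frac{w(x,t)}{r^\sigma}\le A\Big(\frac{\tilde\chi(x_0)}t\Big)^{\kappa}.
\]
Let $t_0\to0$, and then let $\chi$ tend to $u_0^{1-m}/N$. The lower bound follows in the same way from $w_-$. This proves \eqref{eq:trace} with $c_m=AN^{-\sigma/2}/(1-m)$.
\end{proof}

\subsection{The case $m=-1$}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:reg}(iii)}]
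Let $v=1/u$, $S=1/F$ and $y=-\log d$. Then $v_t=v^2\Delta v$ and $v\le\min\{S/\sqrt t,1/\inf u_0\}$. Near $\pa\om$ we have $C_0^{-1}y\le S^2/d^2\le C_0y$. For $\theta\in\{0,\frac12\}$, $c>0$ and $L\in\R$, consider
\[
\tilde v=d\sqrt{Q/t},\qquad Q=z-c\log z,\qquad z=y+\theta\tau+L .
\]
For large $z$, $\tilde v_t-\tilde v^2\Delta\tilde v$ is a positive multiple of
\[
Q_\tau-Q(1-Q_y+Q_{yy})+\tfrac12Q_y^2+O(dQ^2)=\theta+\tfrac12-c+O\Big(\frac{\log z}z\Big)+O(dz^2).
\]
So there is $z_0=z_0(c)$ such that, where $z\ge z_0$ and $dz^2$ is small, $\tilde v$ is a supersolution if $c<\theta+\frac12$ and a subsolution if $c>\theta+\frac12$.

Take $\theta=0$ and compare $\sqrt t\,\tilde v$ with $S$ in $\{y>y_0\}$, with $y_0$ large. The choice $L=2C_0y_0$ gives an upper barrier, and $L=z_0-y_0$ gives a lower barrier. Hence
\begin{equation}\label{eq:S}
S^2/d^2=y-\big(\tfrac12+o(1)\big)\log y .
\end{equation}

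Now take $\theta=\frac12$, $t\le T$ and $\delta\in(0,1)$. For $c<1$, $L=2C_0y_0$ and $y_0$ large, $\tilde v(x,t-\delta)$ is a supersolution in $\{d<\min(\sqrt{t-\delta},e^{-y_0})\}$. Since $Q>L/2$ there, it exceeds $v$ on the part of the boundary of this set that lies in $\om$.

For the lower bound, let $\xi_0$ be small and $d(x)\ge\xi_0\sqrt t$. Choose a ball $B\subset\om$ of radius $R=c_T\sqrt t$, $c_T\le1$, with $\operatorname{dist}(x,\pa B)=\min\{d(x),R\}$. Comparing $u$ with $(t+CR^2)^{1/2}F_B$ and using \eqref{eq:Fknown} in the unit ball, we get
\[
v(x,t)\ge c_1\xi_0|\log\xi_0|^{1/2},
\]
with $c_1$ independent of $\xi_0$. For $c>1$ and $L=z_0+\log\xi_0$, the function $\tilde v(x,t+\delta)$ is a subsolution in $\{d<\xi_0\sqrt{t+\delta}\}$, and it is at most $\xi_0\sqrt{z_0}$ there. If $\xi_0$ is small, it is therefore less than $v$ on $\{d=\xi_0\sqrt{t+\delta}\}$ and at $t=0$.

In both cases, the proof of Lemma \ref{lem:comp} for $m<0$ applies to the positive part of the difference, extended by zero. Letting $\delta\to0$ and then $c\to1$ gives $tv^2/d^2=y-(1+o(1))\log y$. Since $(u/U)^2=S^2/(tv^2)$, the claim follows from \eqref{eq:S}.
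\end{proof}

\section{The linearized equation}\label{sec:linear}

Let $P_\tau=e^{\tau\cL}$, and let $\langle\cdot,\cdot\rangle$ be the inner product of $L^2(\mu)$. The semigroup and the resolvents below the spectrum are increasing limits of their Dirichlet counterparts in $\om_j\uparrow\om$. In particular, a nonnegative supersolution of $\pa_\tau=\cL$ with initial value $f$ lies above $P_\tau f$. If $|m|<1$, a bounded subsolution lies below $P_\tau f$, because $1/r\to\infty$ at $\pa\om$ and $\cL(1/r)\le C/r$.

We use the following facts from criticality theory \cite{P}.
\begin{itemize}
\item If $-\cL-\lambda'$ has a positive supersolution, then $\lambda\ge\lambda'$.
\item The operator $-\cL-\lambda$ has a positive Green function if and only if it has a positive supersolution that is not a solution. This is also equivalent to the boundedness of $\langle(-\cL-\lambda+z)^{-1}g,g\rangle$ as $z\downarrow0$, for $0\le g\in C_c^\infty(\om)$, $g\not\equiv0$.
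\item If there is no Green function, positive solutions are unique up to a factor. This is the case for $-\cL$ if there are $\chi_j\in C_c^\infty(\om)$ with $\chi_j\to1$ locally uniformly and $\int\Gamma(\chi_j)\,d\mu\to0$.
\end{itemize}

Let $|m|<1$. For $s>s_0$, $r^s$ belongs to the form domain of $\cL$. Its Rayleigh quotient tends to $s_0^2/N=\lambda_0$ as $s\downarrow s_0$. Hence $\lambda\le\lambda_0$.

\begin{lem}\label{lem:super}
Let $|m|<1$, $\Lambda(s)<\lambda$ and $\cM=-\cL-\Lambda(s)$.
\begin{enumerate}
\item[(i)] If $s>s_0$, there is $\Xi\asymp r^s$ with $\cM\Xi\ge0$.
\item[(ii)] If $s<s_0$, there are $s'\in(s,s+\va)$ and $\Psi_s>0$ such that $\cM\Psi_s=0$ and $|\Psi_s-r^s|+r|\nabla(\Psi_s-r^s)|\le Cr^{s'}$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose $s'\in(s,s+\va)$ on the same side of $s_0$ as $s$. Let $\Xi_0=r^s-cr^{s'}$ with $c>0$ small in case (i), and $\Xi_0=r^{s'}$ in case (ii). By \eqref{eq:power}, $\cM\Xi_0\ge c'r^{s'}$ in a collar. Let $0\le g\in C_c^\infty(\om)$ equal $1$ outside this collar. Exhaustion and the maximum principle give $0<\cM^{-1}g\le C\Xi_0$. For large $K$, the function $\Xi=\Xi_0+K\cM^{-1}g$ then satisfies $\Xi\asymp\Xi_0$ and $\cM\Xi\ge c''r^{s'}$ in $\om$. This proves (i).

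In case (ii), $\cM r^s=O(r^{s'})$. Using $\Xi$ as a barrier, we solve $\cM f=-\cM r^s$ with $|f|\le Cr^{s'}$. Then $\Psi_s=r^s+f$ is positive near $\pa\om$, and hence in $\om$ because $\Lambda(s)<\lambda$. The gradient bound is an interior estimate.
\end{proof}

\begin{prop}\label{prop:llt}
Let $-1/3\le m<1$. Then $\lambda$ is an eigenvalue if and only if $\lambda<\lambda_0$. If $f\not\equiv0$ is smooth and $0\le f\le Cr^s$ with $s>s_-$, then
\[
\tau^\nu e^{\lambda\tau}P_\tau f\to\Pi f\quad\text{locally uniformly as }\tau\to\infty,
\]
where $\Pi f$ is a positive solution of $-\cL\Pi f=\lambda\Pi f$.
\end{prop}

\begin{proof}
It suffices to show that $\tau^\nu e^{\lambda\tau}\langle P_\tau f,g\rangle$ has a finite positive limit whenever $0\le g\in C_c^\infty(\om)$, $g\not\equiv0$. The parabolic Harnack inequality and interior estimates then give the rest.

\textbf{Step 1.} Let $\lambda<\lambda_0$. Let $\varphi_j$ be the first Dirichlet eigenfunction in $\om_j$, normalized at a fixed point. Its eigenvalue tends to $\lambda$. For $s'\in(s_-,s_+)$ and large $j$, $r^{s'}$ is a supersolution of the equation for $\varphi_j$ in a fixed collar. By the Harnack inequality and the maximum principle, $\varphi_j\le C_{s'}r^{s'}$. Since we may take $s'>s_0$, a subsequence converges in $L^2(\mu)$ to a positive eigenfunction $\varphi\le C_{s'}r^{s'}$, and $\lambda$ is simple.

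As $s_-+s_+=N-1$, we have $f\in L^1(\varphi\,d\mu)$. The operators $e^{\lambda\tau}P_\tau$ are contractions of this space. The spectral theorem and density then give $e^{\lambda\tau}P_\tau f\to\langle f,\varphi\rangle\varphi/\langle\varphi,\varphi\rangle$ in $L^1(\varphi\,d\mu)$.

\textbf{Step 2.} From now on $\lambda=\lambda_0$, so that $s>s_0$. Put $\cA=-N(\cL+\lambda)$ and fix $0<2\theta<\min\{\va,s-s_0\}$. Let $g\not\equiv0$ be smooth with $0\le g\le Cr^s$. For $0<k\le\theta$, set
\[
G_k=(\cA+k^2)^{-1}g,\qquad R(k)=\langle G_k,g\rangle,\qquad H_k=G_k/R(k).
\]
By \eqref{eq:power}, for positive $\chi\in C^2(\ol\om)$ and uniformly in $k\in[0,\theta]$,
\begin{equation}\label{eq:resbar}
(\cA+k^2)\big[r^{s_0+k}(\chi\mp r^\theta)\big]=\pm\big(\theta^2+2k\theta+o(1)\big)r^{s_0+k+\theta}\quad\text{as }r\to0 .
\end{equation}
On the other hand, $0\le(\cA+k^2)H_k\le g/R(\theta)=o(r^{s_0+k+\theta})$. So the two functions in \eqref{eq:resbar} are upper and lower barriers for $H_k$ in all small collars, uniformly in $k$: an inequality on $\{r=\delta\}$ persists in $\{r<\delta\}$. For the upper barrier this follows by exhaustion. For the lower one it holds because that barrier is $o(r^{s_0})$, while $r^{s_0}(1-r^\theta)$ is a positive supersolution.

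Since $\langle H_k,g\rangle=1$, the weak Harnack inequality and local boundedness show that $H_k$ is locally bounded, uniformly in $k$. A large multiple of the upper barrier gives $H_k\le Cr^{s_0+k}$. Hence a fixed compact set carries half of $\langle H_k,g\rangle$. The weak Harnack inequality and a small multiple of the lower barrier then give
\begin{equation}\label{eq:Hk}
H_k\asymp r^{s_0+k}\quad\text{uniformly in }k .
\end{equation}
By \eqref{eq:Hk} and the symmetry of the resolvent, the functions $R$ belonging to two choices of $g$ are comparable. So $R(0):=\lim_{k\to0}R(k)$ is finite if and only if $\cA$ has a positive Green function.

In either case $H_k$ converges locally uniformly, as $k\to0$, to some $H\asymp r^{s_0}$. If $R(0)<\infty$, this follows from the monotonicity of $G_k$. Otherwise every limit point is a positive solution of $\cA H=0$ with $\langle H,g\rangle=1$, and there is only one such solution.

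\textbf{Step 3.} We show that $B=H/r^{s_0}$ extends continuously to $\ol\om$. It is bounded, and
\[
r\operatorname{div}(r\nabla B)=O(r^\theta).
\]
The operator $r^{-1}\operatorname{div}(r\nabla\,\cdot)$ is the Laplacian of the metric $|dx|^2+r^2d\phi^2$ on $\{r<\delta\}\times\mathbb S^1$, acting on functions independent of $\phi$. Let $x'$ be the nearest boundary point to $x$. In the coordinates $(x',d(x)e^{i\phi})\in\pa\om\times\R^2$, this metric is uniformly equivalent to a smooth one, including across the axis $\{d=0\}$.

Let $B_\delta$ be the harmonic function for this metric that equals $B$ on $\{r=\delta\}$. It is independent of $\phi$, and it is continuous across the axis by De Giorgi's theorem. We have
\[
r\operatorname{div}(r\nabla r^\theta)=(\theta^2+O(r^\va))r^\theta,\qquad r\operatorname{div}(r\nabla\log r)=O(r^\va).
\]
So we can compare $\pm(B-B_\delta)$ with $C(\delta^\theta-r^\theta)+\eta(\log\frac1r-r^\theta)$ and let $\eta\to0$. This gives $|B-B_\delta|\le C\delta^\theta$ in $\{r<\delta\}$. Letting $\delta\to0$ proves the claim.

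Given $\eta>0$, choose a smooth positive $\chi$ with $B+\eta<\chi<B+2\eta$ on $\pa\om$. For small $\delta$ we have $H<r^{s_0}(\chi-r^\theta)$ on $\{r=\delta\}$. Hence, for small $k$, $H_k\le r^{s_0+k}(\chi-r^\theta)$ there, and so in $\{r<\delta\}$. The lower barrier is used in the same way. Thus $H_k/r^{s_0+k}-B\to0$ uniformly as $(k,r)\to0$. Since $2s_0-N=-1$, we conclude that
\begin{equation}\label{eq:R}
\frac d{dk}\frac1{R(k)}=2k\int_\om H_k^2\,d\mu\to c_0:=N^{N/2}\int_{\pa\om}B^2>0\quad\text{as }k\to0 .
\end{equation}
In particular $R(k)=O(1/k)$ for every $g$, so $\lambda$ is not an eigenvalue.

\textbf{Step 4.} The function $p(\tau)=\langle e^{-\tau\cA}g,g\rangle$ is nonincreasing, and its Laplace transform is $R(\sqrt z)$. We use Karamata's Tauberian theorem and the monotone density theorem \cite[\S1.7]{BGT}. They imply that a monotone function with Laplace transform asymptotic to $cz^{-1/2}$ as $z\to0$ is asymptotic to $c(\pi\tau)^{-1/2}$.

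If $R(0)=\infty$, then \eqref{eq:R} gives $R(\sqrt z)\sim c_0^{-1}z^{-1/2}$, and hence $p\sim c\tau^{-1/2}$. If $R(0)<\infty$, the Laplace transform of $\int_\tau^\infty p$ is
\[
\frac{R(0)-R(\sqrt z)}z\sim c_0R(0)^2z^{-1/2}.
\]
So $\int_\tau^\infty p\sim c\tau^{-1/2}$, and the monotone density theorem gives $p\sim\frac c2\tau^{-3/2}$.

In both cases $\tau^\nu p(\tau)$ has a finite positive limit. Applying this to $f$, $g$ and $f+g$ shows that $\tau^\nu\langle e^{-\tau\cA}f,g\rangle$ converges. For compactly supported $g$ the limit is positive, because $e^{-\cA}f\ge cg$ for some $c>0$. Since $e^{\lambda\tau}P_\tau=e^{-\tau\cA/N}$, the proof is complete.
\end{proof}

\begin{lem}\label{lem:spec}
The values of $\lambda$ and $\nu$ are as stated in Theorem \ref{thm:long}(i)--(iii). If $m\le-1/3$, positive solutions of $\cL\Psi=0$ are constant, and there are cutoffs $\chi_j\uparrow1$ with $\int\Gamma(\chi_j)\,d\mu\to0$. If $m<-1/3$, then $\mu(\om)<\infty$.
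\end{lem}

\begin{proof}
Note that $\int\Gamma(\chi)\,d\mu=\int F^{2m}|\nabla\chi|^2dx$. If $m<-1/3$, then \eqref{eq:Fknown} gives $\mu(\om)<\infty$ and $F^{2m}=o(d)$. Ordinary cutoffs at distance $1/j$ then have the stated property, and constants are eigenfunctions. If $m=-1/3$, then $\lambda=\lambda_0=0$ and $F^{2m}\asymp d$, and logarithmic cutoffs work. So there is no Green function, and $\nu=1/2$ by Proposition \ref{prop:llt}.

Let $m>-1/3$, that is, $N>1$. If $\lambda=0$, then $\lambda<\lambda_0$ would be an eigenvalue with a constant eigenfunction. This is impossible because $\mu(\om)=\infty$.

Suppose now that the mean curvature is positive, that is, $\Delta d<0$ on $\pa\om$. We use a classical $P$-function argument \cite{Sp}. Let $V=\Phi(F)$ and
\[
J=|\nabla V|^2-\frac{2F^{1+m}}{1-m^2}=\frac{2F^{1+m}}{1-m^2}\big(|\nabla r|^2-1\big).
\]
By Lemma \ref{lem:r}, $J<0$ near $\pa\om$. By \eqref{eq:F},
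\[
\nabla J=2D^2V\nabla V-2\Delta V\nabla V,\qquad \Delta J=2|D^2V|^2-2(\Delta V)^2.
\]
Hence $\Delta J\ge2\Delta V\,\nabla V\cdot\nabla J/|\nabla V|^2$ in $\{J>0\}$, and the maximum principle gives $J\le0$. Consequently
\[
N(\cL+\lambda_0)r^{s_0}=\tfrac{N-1}4\big(|\nabla r|^2-1\big)r^{s_0}\le0,
\]
with strict inequality near $\pa\om$. Thus $\lambda=\lambda_0$ and $\nu=3/2$.
\end{proof}

\section{Long-time dynamics}\label{sec:long}

\begin{lem}\label{lem:sandwich}
Let $Y=t(1-e^{-w})=th/(t+h)$ and $t\ge t_0>0$. For every $m<1$,
\begin{equation}\label{eq:lower}
Y(t)\ge P_{\log(t/t_0)}Y(t_0).
\end{equation}
If $|m|<1$ and $h_0\le M$, then
\begin{equation}\label{eq:upper}
(t+M)\psi(t)\le(t_0+M)\,P_{\log\frac{t+M}{t_0+M}}\psi(t_0).
\end{equation}
\end{lem}

\begin{proof}
Recall that $w\ge0$, $w_\tau\le0$ and $1+\gamma=1/(1-m)>0$. By \eqref{eq:P},
\[
Y_\tau-\cL Y=t(e^{-w}-1)w_\tau+(1+\gamma)te^{-w}\Gamma(w)\ge0 .
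\]
This gives \eqref{eq:lower}. Next, $\psi=e^{(1+\gamma)w}-1$ satisfies
\[
\cL\psi=e^w\psi_\tau+(1+\gamma)e^{(1+\gamma)w}\big(e^w-1+\Gamma(w)\big).
\]
The last term is at least $\psi$. Since $e^w\le1+M/t$ and $\psi_\tau\le0$, we have $e^w\psi_\tau\ge(t+M)\psi_t$. So $\pa_t[(t+M)\psi]\le\cL\psi$. This says that the bounded function $(t+M)\psi$ is a subsolution of the heat equation for $\cL$ in the time variable $\log(t+M)$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:long}}]
\textbf{Step 1.} Let $m\ge-1/3$. We assume only that $h_0\le Cr^\beta$ with $\beta>0$ and $s=\beta\kappa>s_-$. By \eqref{eq:sigma}, this holds for bounded $u_0$ with $\beta=2$. Then $h_0\le M$ for some $M$, and $0<\psi(t_0)\le C_{t_0}r^s$ by Proposition \ref{prop:barrier}. Since $w\le M/t$, we have for $t\ge1$
\[
(1-C/t)(1-m)t\psi\le Y\le(1-m)t\psi .
\]
Let $\Psi^{t_0}=t_0^{1+\lambda}\,\Pi\psi(t_0)>0$. By Lemma \ref{lem:sandwich} and Proposition \ref{prop:llt}, as $t\to\infty$,
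\[
\Big(1-\frac C{t_0}\Big)\Psi^{t_0}-o(1)\le t^{1+\lambda}(\log t)^\nu\psi(t)\le\Big(1+\frac M{t_0}\Big)^{1+\lambda}\Psi^{t_0}+o(1)
\]
locally uniformly. As $t_0$ can be taken arbitrarily large, the middle term converges locally uniformly to a positive function $\Psi$, and $\Psi^{t_0}\to\Psi$. Hence $-\cL\Psi=\lambda\Psi$. By \eqref{eq:der}, the convergence holds in $C^\infty_{\rm loc}$.

\textbf{Step 2.} Let $m<-1/3$. The hypothesis says that $h_0\in L^1(\mu)$, and it holds for bounded $u_0$. By \eqref{eq:P}, $h_t=\cL w+\gamma\Gamma(w)$, where $\gamma<0$ and $\nabla h=te^w\nabla w$. Let $G$ be smooth and convex with $0\le G'\le1$, and let $\chi_j$ be as in Lemma \ref{lem:spec}. Integration by parts and Young's inequality give
\[
\frac d{dt}\int G(h)\chi_j^2\,d\mu\le\int G'(h)\Big(\gamma\chi_j^2\Gamma(w)+2\chi_j\sqrt{\Gamma(\chi_j)\Gamma(w)}\Big)d\mu\le\frac1{|\gamma|}\int\Gamma(\chi_j)\,d\mu .
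\]
Therefore $I_M(t)=\int(h-M)_+\,d\mu$ is nonincreasing on $[0,\infty)$ for every $M\ge0$. Let $\bar h=\lim_{t\to\infty}I_0(t)/\mu(\om)$.

Since $0$ is a simple eigenvalue with constant eigenfunction, $P_\tau Y(t_0)$ converges to the $\mu$-average of $Y(t_0)$. Also $h\ge Y\ge\frac t{t+M}\min\{h,M\}$. So \eqref{eq:lower} gives, at every $x\in\om$,
\[
\liminf_{t\to\infty}h(x,t)\ge\frac1{\mu(\om)}\int Y(t_0)\,d\mu\ge\frac{t_0}{t_0+M}\Big(\bar h-\frac{I_M(0)}{\mu(\om)}\Big).
\]
The first inequality and Fatou's lemma show that $\bar h>0$. Letting $t_0\to\infty$ and then $M\to\infty$, we get $\liminf h\ge\bar h$. As the average of $h$ tends to $\bar h$, it follows that $h\to\bar h$ in $L^1(\mu)$.

The function $tw\le h$ is a nonnegative solution of a linear parabolic equation in $(x,\tau)$ with locally uniformly smooth coefficients. The Harnack inequality and \eqref{eq:der} therefore upgrade the convergence to $C^\infty_{\rm loc}$. This proves \eqref{eq:long} with $\Psi=\bar h/(1-m)$. Together with Lemma \ref{lem:spec}, we have proved (i)--(iii).

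\textbf{Step 3.} We prove (iv). The condition $\sigma/2<1+\lambda$ means $\Lambda(\sigma)<\lambda$. It holds if $\lambda=\lambda_0$, because $\sigma>s_0$. If $m\le1/5$, then $N\le3$ and $\sigma\ge N-1$, with equality only for $N=3$. So either $\Lambda(\sigma)<0$, or $\Lambda(\sigma)=0<\lambda$.

Lemma \ref{lem:super}(i) gives $P_\tau r^\sigma\le Ce^{-\Lambda(\sigma)\tau}r^\sigma$. By \eqref{eq:upper}, $\psi\le Ct^{-\sigma/2}r^\sigma$ for $t\ge1/2$, and \eqref{eq:der} gives the upper bound for the norm. For the lower bound, Taylor's formula gives $\psi\le C\|\psi\|_{C^\sigma}d^\sigma$. It remains to apply \eqref{eq:trace} to the smaller solution with the constant initial value $\inf u_0$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:power}}]
Part (i) was proved in Section \ref{sec:boundary}. Let $s=\beta\kappa$. Since $\kappa=(N-s)(1+s)/N>0$, we have $s\in(-1,N)$, and $\beta=s/\kappa$ is an increasing function of $s$.

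We first prove (iii). If $m\ge-1/3$, then $s>s_-\ge0$, and Step 1 of the previous proof applies. If $m<-1/3$, then $s_-=N-1$. So $s>s_-$ is equivalent to $\beta>N-1$, that is, to $h_0\in L^1(\mu)$, and Step 2 applies.

Now let $s<s_-$, and let $\Psi_s\asymp r^s$ be given by Lemma \ref{lem:super}(ii). By (i), it suffices to consider $t\ge1$.

\textbf{Case 1:} $\beta\ge0$. Then $h_0$ and $\Psi_s$ are bounded, $P_\tau\Psi_s=e^{(1-\kappa)\tau}\Psi_s$, and $\psi(1)\asymp Y(1)\asymp\Psi_s$. Lemma \ref{lem:sandwich} gives $\psi\asymp t^{-\kappa}r^s$ for $t\ge1$, which is \eqref{eq:two}.

\textbf{Case 2:} $\beta<0$. Let $\zeta=\kappa^{-1}\log\Psi_s=\beta\log r+O(1)$. The equation for $\Psi_s$ and its expansion give
\[
\cL\zeta+\frac{(N-1)\beta}N=-\kappa\Big(\Gamma(\zeta)-\frac{\beta^2}N\Big),\qquad \Gamma(\zeta)-\frac{\beta^2}N=O(r^{s'-s}).
\]
Choose $0<\vartheta\le\kappa$ with $\vartheta|\beta|\le s'-s$. By \eqref{eq:PW} and \eqref{eq:waveb}, for any function $\Theta(\tau)$,
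\[
\cP[W(\zeta-\Theta)]=e^WW'(1-\Theta'+E),\qquad|E|\le Cr^{s'-s}e^{\vartheta(\zeta-\Theta)}\le C_1e^{-\vartheta\Theta}.
\]
Solving $\Theta'=1+C_1e^{-\vartheta\Theta}$ gives a subsolution with $\Theta=\tau+O(1)$. If $\Theta(0)$ is large, it lies below $w$ at $t=1$ by (i). Lemma \ref{lem:comp} then gives the lower bound in \eqref{eq:two}.

Define $\Theta_1$ by $C_1e^{-\vartheta\Theta_1}=1/2$. Solving $\Theta'=1-C_1e^{-\vartheta\Theta}$ with $\Theta(\log t_1)=\Theta_1$ gives a supersolution for $t\ge t_1$, again with $\Theta=\tau+O(1)$. So it remains to find $t_1$ such that
\begin{equation}\label{eq:order}
w(\cdot,t_1)\le W(\zeta-\Theta_1)\quad\text{in }\om.
\end{equation}
Let $h_0\le C_0r^\beta$ and $\bar w=\log(1+M+C_0r^\beta/t)$. Then $e^{\bar w}(1+\bar w_\tau)-1=M$, while $\cL\bar w$ and $\Gamma(\bar w)$ are bounded independently of $M$ and $t$. For large $M$, $\bar w$ is a supersolution, and $w\le\bar w$. On the other hand, $e^{W(\zeta-\Theta_1)}\ge c_1r^\beta$ for some $c_1>0$. Thus \eqref{eq:order} holds in the fixed set $\{c_1r^\beta>2(1+M)\}$ whenever $t_1\ge2C_0/c_1$. The complement of this set is compact in $\om$, and $w\to0$ uniformly there by Lemma \ref{lem:exist}. Hence \eqref{eq:order} holds for large $t_1$.
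\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{cor:d}}]
If $m\le-1$, then $u_0^{1-m}\le Cd^{-2}$ and $F^{2m}\le Cd^{3/2}$, so Theorem \ref{thm:long} applies. If $-1<m<0$, we use Theorem \ref{thm:power} with $\beta=(1+m)/m<0$. Here $\beta>N-1$ if and only if $4m^2+m-1>0$, that is, $m<m_*$. In that case $m<-1/3$, and part (iii) applies. If $m>m_*$, then $\beta<\min\{0,N-1\}$, so $\beta\kappa<\min\{0,N-1\}\le s_-$ and $\kappa<1$. Part (ii) applies, and the equation for $\kappa$ reads $(1-m^2)\kappa^2-m(1+m)\kappa-2m^2=0$.
\end{proof}

\end{document}
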